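\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{hyp}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Metropolis algorithm on domains with cusps]{A short proof of the spectral asymptotics for the Metropolis algorithm on domains with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L.~Michel: on a bounded domain whose cusps are not too sharp, the eigenvalues of the rescaled Metropolis operator of step $h$ tend to those of a weighted Neumann Laplacian. The argument rests on one inequality, obtained from a linear change of variables and the triangle inequality. It requires no regularity of the density, and it also removes the polynomial loss from the known total variation estimate.
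\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a bounded connected open set $\Omega\subset\R^d$ and a probability measure $\mu=\rho(x)dx$ on $\Omega$. In the whole paper, $\rho$ is a measurable function lying between two positive constants. Write $B$ for the open unit ball and $|B|$ for its volume. For $h\in\,]0,1]$ and $x,y\in\Omega$, put
\[
k_h(x,y)=\frac{\one_{|x-y|<h}}{|B|h^d}\min\Big(\frac{\rho(y)}{\rho(x)},1\Big),
\qquad q_h(x)=1-\int_\Omega k_h(x,y)\,dy .
\]
The Metropolis chain of step $h$ has transition kernel $t_h(x,dy)=q_h(x)\delta_x+k_h(x,y)dy$. It is reversible for $\mu$, so that
\[
T_hu(x)=q_h(x)u(x)+\int_\Omega k_h(x,y)u(y)\,dy
\]
defines a self-adjoint contraction of $L^2(\mu)$. The rescaled operator $\Delta_h=h^{-2}(1-T_h)$ has the quadratic form
\begin{equation}\label{eq:Eh}
\E_h(u)=\frac1{2|B|h^{d+2}}\iint_{\Omega\times\Omega}\one_{|x-y|<h}\,|u(x)-u(y)|^2\min(\rho(x),\rho(y))\,dxdy .
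\end{equation}

The algorithm goes back to \cite{MRRTT}. Its behavior as $h\to0$ was determined by Diaconis, Lebeau and Michel \cite{DLM11} when $\partial\Omega$ is Lipschitz: the spectral gap is of order $h^2$, it governs the convergence in total variation, and for smooth $\rho$ the low eigenvalues of $\Delta_h$ approach those of a Neumann problem. Michel \cite{Mi} then treated the following class of domains.

\begin{hyp}\label{hyp1}
The boundary $\partial\Omega$ is covered by finitely many open sets $\omega_i$, $i\in I_r\cup I_c$, of two kinds.
\begin{itemize}
\item[i)] If $i\in I_r$, then near each point of $\partial\Omega\cap\omega_i$ the set $\Omega$ is, after a rotation, the region above a Lipschitz graph.
\item[ii)] If $i\in I_c$, then $\omega_i$ carries coordinates $(x_1,x',x'')\in\R\times\R^{d_i'}\times\R^{d_i''}$ in which $\Omega\cap\omega_i$ is described by
\begin{equation}\label{eq:cusp}
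0<x_1<\epsilon_i,\qquad |x'|<x_1^{\alpha_i},\qquad |x''|<r_i,
\end{equation}
for some $\alpha_i>1$ and $\epsilon_i,r_i>0$.
\end{itemize}
\end{hyp}

The coordinates need not be smooth: any locally bi-Lipschitz homeomorphism onto an open subset of $\R^d$ is allowed. The sharpness of the cusps is measured by
\[
\gamma=\max_{i\in I_c}(\alpha_i-1)d_i'\qquad(\gamma=0\text{ if }I_c=\emptyset).
\]

\begin{hyp}\label{hyp2}
One has $\gamma<2$.
\end{hyp}

The exponent $\gamma$ already appears in the position of the essential spectrum.

\begin{prop}\label{prop:rough}
Under Assumption \ref{hyp1}, there are $c_1,c_2>0$ such that, for all $h\in\,]0,1]$,
\[
\sigma(T_h)\subset[-1+c_1,1],\qquad \sigma_{ess}(T_h)\subset[-1+c_1,1-c_2h^\gamma].
\]
\end{prop}

To describe the spectrum near $1$, let $L_\rho$ be the self-adjoint operator on $L^2(\mu)$ associated with the closed form
\[
\E(u)=\frac1{2(d+2)}\int_\Omega|\nabla u|^2\,d\mu,\qquad u\in H^1(\Omega).
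\]
(The factor $\frac1{2(d+2)}$ is omitted from the definition of $L_\rho$ in \cite{Mi}. It is present in the limit computed in Section 4.1 of that paper, and the theorem there must be read with it.) We shall check that $L_\rho$ has compact resolvent. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues, repeated according to multiplicity; $0$ is simple because $\Omega$ is connected. Let $0=\nu_0<\nu_1<\cdots$ be the distinct eigenvalues and $m_j$ their multiplicities. Finally, set
\begin{equation}\label{eq:minmax}
\lambda_k(h)=\inf_{\substack{F\subset L^2(\mu)\\ \dim F=k+1}}\ \max_{\substack{u\in F\\ \|u\|_{L^2(\mu)}=1}}\E_h(u).
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{thm}\label{th:main}
Under Assumptions \ref{hyp1} and \ref{hyp2}, one has $\lim_{h\to0}\lambda_k(h)=\lambda_k$ for every $k\in\N$. In particular, given $R,\eps>0$, the following holds for all sufficiently small $h$. The spectrum of $\Delta_h$ in $[0,R+\eps]$ is discrete, and
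\begin{equation}\label{eq:incl}
\sigma(\Delta_h)\,\cap\,]0,R]\subset\bigcup_{j\ge1}[\nu_j-\eps,\nu_j+\eps].
\end{equation}
If $\nu_j\le R$ and no other $\nu_i$ lies in $[\nu_j-\eps,\nu_j+\eps]$, then this interval contains exactly $m_j$ eigenvalues of $\Delta_h$, counted with multiplicity.
\end{thm}

For $\rho\in C^1(\overline\Omega)$, this is the main result of \cite{Mi} (Theorem 1.2 there). The two other theorems of that paper follow, in a sharper form.

\begin{thm}\label{th:gap}
Under Assumptions \ref{hyp1} and \ref{hyp2}, and for $h$ small enough, $1$ is a simple eigenvalue of $T_h$. The gap $g(h)=\operatorname{dist}(1,\sigma(T_h)\setminus\{1\})$ satisfies $g(h)=\nu_1h^2+o(h^2)$.
\end{thm}

\begin{thm}\label{th:TV}
Under Assumptions \ref{hyp1} and \ref{hyp2}, there are $C,h_0>0$ such that, for all $h\in\,]0,h_0]$ and $n\in\N$,
\[
\sup_{x\in\Omega}\|t_h^n(x,\cdot)-\mu\|_{TV}\le Ce^{-ng(h)}.
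\]
\end{thm}

Here $\|\cdot\|_{TV}$ is the supremum of the absolute value over Borel sets. The bound in \cite[Theorem 1.4]{Mi} is $Ch^{-\gamma-d/2}e^{-ng(h)(1+O(h^{2-\gamma}))}$, and \cite[Proposition 1.1]{Mi} has $-1+c_1h^\gamma$ in place of $-1+c_1$.

The difficulty in Theorem \ref{th:main} is to prove that a bounded family $(u_h)$ with $\E_h(u_h)=O(1)$ is relatively compact in $L^2$. In \cite{Mi}, which contains the only earlier proof known to us, the cusp is cut into dyadic pieces. Each piece is transported to a torus, where the function is split into low and high frequencies, and the low frequencies are glued together by anisotropic trace estimates. This leaves a further term, supported near the tip. We replace the whole construction by the inequality
\begin{equation}\label{eq:key}
\|u-M_\delta u\|_{L^2(\mu)}^2\le C\delta^{2-\gamma}\,\E_h(u),\qquad 0<h\le\delta\le1,
\end{equation}
where $M_\delta$ is a compact averaging operator \emph{independent of $h$}. The inequality holds up to the tip, and compactness follows at once. To prove it, we observe that the model cusp is stable under addition. One can therefore leave any point $x$ along the curves $t\mapsto x+(tw_1,t^\alpha w',tw'')$, with $w$ ranging over a fixed open set. A step of length $h$ at time $t$ costs $h\,t^{-\gamma/2}\E_h(u)^{1/2}$ in quadratic mean, and $t^{-\gamma/2}$ is integrable at $0$ exactly when $\gamma<2$.

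The ingredients have classical origins. Such families of curves, and averages over them, come from the horn condition of Besov, Il'in and Nikol'skii \cite{BIN}. Inequalities of the type \eqref{eq:key}, their proof by paths and their use to obtain Nash inequalities are found in the work of Diaconis and Saloff-Coste \cite{DSC} on finite chains. On smooth or Lipschitz domains, the convergence and compactness properties of energies like $\E_h$ are due to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Po}. (A recent fractional Poincar\'e inequality of Mishra and Mohanta \cite{MM} allows rougher domains, under a measure density condition that excludes our cusps.) The passage from forms to eigenvalues is standard, see \cite{KS}, and forms were used for Metropolis operators in \cite{DLM12,Mi}. Our contribution is to combine horns and paths so as to obtain \eqref{eq:key} in the full range $\gamma<2$. No result of these works is used below.

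Theorem \ref{th:main} is proved in Sections \ref{sec:charts}, \ref{sec:reg}, \ref{sec:forms} and \ref{sec:eig}. The remaining Sections \ref{sec:rough} and \ref{sec:TV} serve only for Proposition \ref{prop:rough} and Theorem \ref{th:TV}.

Let us fix some notation. Functions are real valued. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\mu)$ and $L^1(\mu)$; other spaces refer to Lebesgue measure. The letters $c,C$ denote positive constants depending only on $\Omega$ and $\rho$. We use freely that bi-Lipschitz changes of variables preserve integrals of nonnegative functions and $H^1$ norms, up to constant factors.

\section{Local geometry and rough localization of the spectrum}

In this section only Assumption \ref{hyp1} is in force.

\subsection{Charts and averaging operators}\label{sec:charts}

The next lemma contains all that we need to know about $\Omega$.

\begin{lem}\label{lem:horn}
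Every $p\in\overline\Omega$ has an open neighborhood $\omega$ with a bi-Lipschitz chart $\Phi:\omega\to\Phi(\omega)\subset\R^d$, $\Phi(p)=0$, for which the following holds. There are an open ball $V\subset\Phi(\omega)$ centered at $0$, a nonempty bounded open set $W\subset\R^d$ and dilations
\[
A_t=\operatorname{diag}(t^{a_1},\dots,t^{a_d}),\qquad a_k\ge1,\qquad \sum_k(a_k-1)\le\gamma,
\]
such that the sets $G=\Phi(\Omega\cap\omega)$ and $U=G\cap V$ satisfy
\begin{equation}\label{eq:horn}
U+A_tW\subset G\qquad\text{for all }t\in[0,1].
\end{equation}
Moreover, $W$ can be chosen inside any given neighborhood of $0$.
\end{lem}

\begin{proof}
Property \eqref{eq:horn} survives when we shrink $V$ and replace $W$ by $A_sW$ with $s>0$ small. This gives the last assertion. It also shows that we may replace $G$ by any model set that coincides with it near $0$. Two models suffice.

\emph{A convex open set.} This covers interior points, and also Lipschitz boundary points, after flattening the graph. It covers the points of a cusp chart with $x_1>0$ as well, since replacing $x'$ by $x_1^{-\alpha}x'$ turns \eqref{eq:cusp} into a product of balls. Choose a ball $B(b,2\eta)\subset G$ and take $V=B(0,\eta)$, $W=B(b,\eta)$, $A_t=t\operatorname{Id}$. If $\xi\in U$ and $w\in W$, then $\xi$ and $\xi+w$ belong to $G$, hence so does $\xi+tw$.

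\emph{The tip of a cusp.} At the remaining points $x_1=0$ and $x'=0$. After a translation in $x''$, the model is $\Gamma\times G''$, where $G''$ is a ball of $\R^{d''}$ and
\[
\Gamma=\{(x_1,x'):\ x_1>0,\ |x'|<x_1^\alpha\}.
\]
The set $\Gamma$ is stable under $(x_1,x')\mapsto(tx_1,t^\alpha x')$ for $t>0$. It is also stable under addition, because $x_1^\alpha+y_1^\alpha\le(x_1+y_1)^\alpha$. We take $A_tx=(tx_1,t^\alpha x',tx'')$, $V=B(0,\eta)$ and $W=W'\times W''$, where $W'$ is any open ball in $\Gamma$ and $\eta,W''$ are given by the convex case applied to $G''$. Here $\sum_k(a_k-1)=(\alpha-1)d'\le\gamma$.
\end{proof}

For $0\le s<t\le1$ and $a\ge1$, one has $t^{a-1}(t-s)\le t^a-s^a\le a(t-s)$. The first inequality gives
\begin{equation}\label{eq:det}
\det(A_t-A_s)\ge t^\gamma(t-s)^d .
\end{equation}
By the second one, we can and do take $W$ so close to $0$ that
\begin{equation}\label{eq:speed}
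|\Phi^{-1}(\xi+A_tw)-\Phi^{-1}(\xi+A_sw)|<t-s\qquad(\xi\in U,\ w\in W).
\end{equation}

Fix finitely many such charts for which the sets $\Phi^{-1}(V)$ cover $\overline\Omega$. Partition $\Omega$ into Borel sets $P\subset\Phi^{-1}(U)$, one for each chart. For $\delta\in\,]0,1]$ and $x\in P$, define
\[
M_\delta u(x)=\frac1{|W|}\int_Wu\big(\Phi^{-1}(\Phi(x)+A_\delta w)\big)\,dw .
\]
By \eqref{eq:det} and \eqref{eq:speed} with $s=0$ and $t=\delta$, this is an integral operator on $\Omega$ whose kernel satisfies
\begin{equation}\label{eq:kernel}
0\le M_\delta(x,y)\le C\delta^{-d-\gamma}\one_{|x-y|<\delta}.
\end{equation}
In particular $M_\delta$ is Hilbert--Schmidt, hence compact, on $L^2(\mu)$.

\subsection{Proof of Proposition \ref{prop:rough}}\label{sec:rough}

By \eqref{eq:kernel} we have $k_h(x,y)\ge c_2h^\gamma M_h(x,y)$ for some $c_2>0$. Since $M_h1=1$, it follows that
\begin{equation}\label{eq:accept}
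1-q_h(x)\ge c_2h^\gamma\qquad\text{for every }x\in\Omega .
\end{equation}
The operator $T_h$ differs from multiplication by $q_h$ by a Hilbert--Schmidt operator. By Weyl's theorem the two have the same essential spectrum, which therefore lies in $[0,1-c_2h^\gamma]$.

For the bottom of the spectrum we refine an argument of \cite{DLM11,Mi}, starting from
\begin{equation}\label{eq:plus}
\langle(1+T_h)u,u\rangle_{L^2(\mu)}=2\int_\Omega q_hu^2d\mu+\frac12\iint_{\Omega^2}k_h(x,y)(u(x)+u(y))^2\,dy\,d\mu(x).
\end{equation}
Let $\psi(x,y)=h^{-2d}|B(x,h/2)\cap B(y,h/2)|$. Then $\psi\le Ck_h$, and
\[
\iint_{\Omega^2}\psi(x,y)u(x)u(y)\,dxdy=h^{-2d}\int_{\R^d}\Big(\int_{\Omega\cap B(z,h/2)}u\Big)^2dz\ge0 .
\]
So the last term of \eqref{eq:plus} is at least $c\iint_{\Omega^2}\psi(x,y)u(x)^2dxdy$. If $q_h(x)\le\frac12$, then $\Omega$ fills at least half of $B(x,h)$. Hence $|\Omega\cap B(x,\theta h)|\ge\frac14|B|h^d$, where $\theta^d=\frac34$. For $y$ in this set $\psi(x,y)\ge ch^{-d}$, and so $\int_\Omega\psi(x,y)dy\ge c$. Thus the last term of \eqref{eq:plus} controls the integral of $u^2$ over $\{q_h\le\frac12\}$, and the first term controls it over $\{q_h>\frac12\}$. This proves $1+T_h\ge c_1$.\qed

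\section{Regularity of functions of bounded energy}\label{sec:reg}

From now on both assumptions hold. The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Inequality \eqref{eq:key} holds for all $u\in L^2(\mu)$ and all $0<h\le\delta\le1$.
\end{lem}

\begin{proof}
Fix one of the charts. Thanks to \eqref{eq:horn}, we can define $f_t\in L^2(U\times W)$, for $t\in[0,1]$, by
\[
f_t(\xi,w)=u\big(\Phi^{-1}(\xi+A_tw)\big).
\]
Let $0\le s<t\le1$ with $h/2\le t-s\le h$. The linear map
\[
(\xi,w)\mapsto(\xi+A_sw,\ \xi+A_tw)
\]
has determinant $\det(A_t-A_s)\ge t^\gamma(h/2)^d$, by \eqref{eq:det}. Followed by $\Phi^{-1}\times\Phi^{-1}$, it sends $U\times W$ injectively into $\{(x,y)\in\Omega^2:|x-y|<h\}$, by \eqref{eq:speed}. Changing variables and using \eqref{eq:Eh}, we get
\[
\|f_t-f_s\|_{L^2(U\times W)}^2\le\frac C{t^{\gamma}h^{d}}\iint_{\Omega^2}\one_{|x-y|<h}|u(x)-u(y)|^2dxdy\le C\,\frac{h^2}{t^{\gamma}}\,\E_h(u).
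\]
Cut $[0,\delta]$ into $N=\lceil\delta/h\rceil$ intervals of length $\tau=\delta/N\in[h/2,h]$. The triangle inequality gives
\[
\|f_\delta-f_0\|_{L^2(U\times W)}\le C\E_h(u)^{1/2}\sum_{j=1}^N\tau(j\tau)^{-\gamma/2}\le C\E_h(u)^{1/2}\int_0^\delta t^{-\gamma/2}dt .
\]
Since $\gamma<2$, the last integral equals $\delta^{1-\gamma/2}/(1-\gamma/2)$. For $x\in P$, the number $M_\delta u(x)-u(x)$ is the mean of $(f_\delta-f_0)(\Phi(x),\cdot)$ over $W$. By the Cauchy--Schwarz inequality,
\[
\int_P|M_\delta u-u|^2d\mu\le C\|f_\delta-f_0\|^2_{L^2(U\times W)}\le C\delta^{2-\gamma}\E_h(u).
\]
It remains to sum over the charts.
\end{proof}

We also need a density statement, which follows from the usual translation argument.

\begin{lem}\label{lem:dense}
Restrictions to $\Omega$ of Lipschitz functions on $\R^d$ are dense in $H^1(\Omega)$.
\end{lem}

\begin{proof}
Let $u\in H^1(\Omega)$. Fix a chart and a point $w\in W$, and put $v=u\circ\Phi^{-1}\in H^1(G)$. By \eqref{eq:horn} and the continuity of translations in $L^2(\R^d)$, applied to $\one_Gv$ and $\one_G\nabla v$, the functions $v_t=v(\cdot+A_tw)$ tend to $v$ in $H^1(U)$ as $t\to0$. For $0<t\le1$ the set $A_tW$ is open, so $\overline U+A_tw\subset U+A_tW\subset G$. Thus $v_t$ is $H^1$ in a neighborhood of the compact set $\overline U$. Cutting off and mollifying, we see that $v_t$, and hence $v$, is a limit in $H^1(U)$ of functions in $C_c^\infty(\R^d)$. We compose these approximations with $\Phi$ and add them up, using a smooth partition of unity on $\overline\Omega$ subordinate to the sets $\Phi^{-1}(V)$.
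\end{proof}

\section{Spectral analysis}

\subsection{Convergence of the Dirichlet forms}\label{sec:forms}

\begin{lem}\label{lem:forms}
\begin{itemize}
\item[i)] If $u$ is Lipschitz, then $\E_h(u)\to\E(u)$ as $h\to0$.
\item[ii)] Let $h$ tend to $0$ along a sequence, and let $\|u_h\|\le1$ and $\E_h(u_h)\le\Lambda$. Then $(u_h)$ is relatively compact in $L^2(\mu)$, and each of its limit points $u$ satisfies $u\in H^1(\Omega)$ and $\E(u)\le\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
For $(x,z)\in\Omega\times B$ with $x+hz\in\Omega$, set
\[
D_hu(x,z)=\frac{u(x+hz)-u(x)}h,\qquad\rho_h(x,z)=\min(\rho(x),\rho(x+hz)),
\]
and let both vanish when $x+hz\notin\Omega$. Since $\int_Bz_iz_j\,dz=\delta_{ij}|B|/(d+2)$, we have
\[
\E_h(u)=\frac1{2|B|}\iint_{\Omega\times B}|D_hu|^2\rho_h,\qquad
\E(u)=\frac1{2|B|}\iint_{\Omega\times B}|z\cdot\nabla u|^2\rho .
\]
The functions $\rho_h$ are uniformly bounded. They tend to $\rho$ in measure, by continuity of translations in $L^1(\R^d)$ applied to $\one_\Omega\rho$. If $u$ is Lipschitz, then $D_hu$ is uniformly bounded and tends to $z\cdot\nabla u$ almost everywhere, by Rademacher's theorem. Dominated convergence gives i).

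We turn to ii). Fix $\delta\in\,]0,1]$. By Lemma \ref{lem:key}, all but finitely many $u_h$ lie within distance $C\Lambda^{1/2}\delta^{1-\gamma/2}$ of the relatively compact set $\{M_\delta v:\|v\|\le1\}$. As $\delta$ is arbitrary, $(u_h)$ is totally bounded, hence relatively compact.

Suppose that $u_h\to u$ along a subsequence. The functions $D_hu_h$ are bounded in $L^2(\Omega\times B)$, so we may assume that they converge weakly to some $f$. For $\varphi\in C_c^\infty(\Omega\times B)$ and $h$ small,
\[
\iint\varphi\,D_hu_h=\iint u_h(x)\frac{\varphi(x-hz,z)-\varphi(x,z)}h\,dxdz\longrightarrow-\iint u\;z\cdot\nabla_x\varphi .
\]
Hence $f=z\cdot\nabla u$ as distributions. Taking $\chi\in C_c^\infty(B)$ such that $\int z\chi(z)dz$ is the $i$-th basis vector, we find $\partial_iu=\int_Bf(\cdot,z)\chi(z)dz\in L^2(\Omega)$. So $u\in H^1(\Omega)$. Finally, $\sqrt{\rho_h}$ converges boundedly in measure, so $\sqrt{\rho_h}\,D_hu_h$ converges weakly to $\sqrt\rho\;z\cdot\nabla u$. Weak lower semicontinuity of the norm gives $\E(u)\le\Lambda$.
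\end{proof}

Letting $h\to0$ in \eqref{eq:key}, we obtain $\|u-M_\delta u\|^2\le C\delta^{2-\gamma}\E(u)$ for Lipschitz $u$, and then for all $u\in H^1(\Omega)$ by Lemma \ref{lem:dense}. The embedding of $H^1(\Omega)$ in $L^2(\mu)$ is thus a norm limit of compact operators. Consequently $L_\rho$ has compact resolvent, as announced, and $\lambda_k\to\infty$.

\subsection{Convergence of the eigenvalues}\label{sec:eig}

We now prove Theorems \ref{th:main} and \ref{th:gap}. We use the min-max principle in the following form \cite[Section 4.5]{Da}. Given a nonnegative self-adjoint operator on an infinite dimensional Hilbert space, define a sequence as in \eqref{eq:minmax}, with $F$ contained in the form domain. This sequence is nondecreasing and tends to the bottom of the essential spectrum ($+\infty$ if the latter is empty). Its terms below this limit enumerate, with multiplicity, the spectrum below the limit. In particular, $\lambda_k$ is given by \eqref{eq:minmax} with $\E$ in place of $\E_h$ and $F\subset H^1(\Omega)$.

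\emph{Upper bound.} By Lemma \ref{lem:dense}, the infimum giving $\lambda_k$ may be restricted to spaces $F$ of Lipschitz functions. On such a space the matrix of $\E_h$ in a fixed basis tends to that of $\E$, by Lemma \ref{lem:forms} i) and polarization. Hence $\limsup_{h\to0}\lambda_k(h)\le\lambda_k$.

\emph{Lower bound.} Let $\Lambda>\liminf_{h\to0}\lambda_k(h)$. Along some sequence $h\to0$, there are orthonormal functions $u_{0,h},\dots,u_{k,h}$ such that $\E_h(\sum_js_ju_{j,h})\le\Lambda$ for every unit vector $s\in\R^{k+1}$. By Lemma \ref{lem:forms} ii), we may assume that each $u_{j,h}$ converges in $L^2(\mu)$ to some $u_j\in H^1(\Omega)$. The $u_j$ are orthonormal, and the same lemma gives $\E(\sum_js_ju_j)\le\Lambda$ for every unit vector $s$. Hence $\lambda_k\le\Lambda$. We have proved that $\lambda_k(h)\to\lambda_k$.

Given $R$ and $\eps$, choose $K$ with $\lambda_K>R+\eps$. For small $h$ we have $\lambda_K(h)>R+\eps$. The spectrum of $\Delta_h$ in $[0,R+\eps]$ is then discrete, and it is enumerated by those $\lambda_k(h)$, $k<K$, which lie in this interval. Now $\lambda_0(h)=0$, while $\lambda_k(h)\to\lambda_k\ge\nu_1$ for $1\le k<K$. This gives \eqref{eq:incl}. If $\nu_j\le R$ is the only eigenvalue of $L_\rho$ in $[\nu_j-\eps,\nu_j+\eps]$, then for small $h$ and $k<K$ this interval contains $\lambda_k(h)$ exactly when $\lambda_k=\nu_j$. This happens for $m_j$ values of $k$, and Theorem \ref{th:main} is proved.

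In particular $\lambda_1(h)\to\nu_1>0$. So, for small $h$, the eigenvalue $1$ of $T_h$ is simple and $g(h)=h^2\lambda_1(h)$. This is Theorem \ref{th:gap}.\qed

\subsection{Total variation estimates}\label{sec:TV}

We deduce Theorem \ref{th:TV} from \eqref{eq:key} by Nash's method, as in \cite{DSC}. Write $g=g(h)$. Since $g=O(h^2)$ and $\gamma<2$, we can take $h$ so small that $g\le\min(\frac12,c_1,\frac12c_2h^\gamma)$. By Proposition \ref{prop:rough} and Theorem \ref{th:gap}, $T_h$ then has norm at most $1-g$ on functions of mean zero, and $1-T_h^2\ge c_1(1-T_h)$. Put $\kappa=2(d+\gamma)$. By \eqref{eq:kernel} we have $\|M_\delta u\|^2\le C\delta^{-\kappa}\|u\|_1^2$, so \eqref{eq:key} yields a constant $C_0$ such that
\begin{equation}\label{eq:nash}
\|u\|^2\le C_0\delta^{2-\gamma}h^{-2}\big(\|u\|^2-\|T_hu\|^2\big)+C_0\delta^{-\kappa}\|u\|_1^2,\qquad h\le\delta\le1.
\end{equation}

Fix $x\in\Omega$ and let $q=q_h(x)$. The first accepted move from $x$ has the density
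\[
f(y)=\frac{k_h(x,y)}{(1-q)\rho(y)}
\]
with respect to $\mu$, and $f\le Ch^{-d-\gamma}$ by \eqref{eq:accept}. Each $T_h^nf$ is a probability density, so the nonincreasing sequence $b_n=\|T_h^nf\|^2$ satisfies $b_n\ge1$. After enlarging $C_0$, we also have $b_0\le C_0h^{-\kappa}$.

As long as $b_n\ge2C_0$, the number $\delta=(2C_0/b_n)^{1/\kappa}$ belongs to $[h,1]$. With this choice, \eqref{eq:nash} gives $b_n-b_{n+1}\ge ch^2b_n^{1+\beta}$, where $\beta=(2-\gamma)/\kappa>0$. By convexity,
\[
b_{n+1}^{-\beta}-b_n^{-\beta}\ge\beta b_n^{-1-\beta}(b_n-b_{n+1})\ge c\beta h^2 .
\]
Since $0<b_n^{-\beta}\le1$ for all $n$, there is $n_0\le Ch^{-2}$ with $b_{n_0}<2C_0$. For $n\ge n_0$ it follows that
\[
\|T_h^nf-1\|_1\le\|T_h^nf-1\|\le\sqrt{2C_0}\,(1-g)^{n-n_0}.
\]
For $n<n_0$ the left-hand side is at most $2$. As $n_0g\le C$ and $g\le\frac12$, we conclude that $\|T_h^nf-1\|_1\le C(1-g)^n$ for all $n\in\N$, uniformly in $x$ and $h$.

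Decomposing according to the time of the first accepted move and using reversibility, we have
\[
t_h^n(x,\cdot)=q^n\delta_x+(1-q)\sum_{j=0}^{n-1}q^j\,(T_h^{n-1-j}f)\,\mu .
\]
This is a convex combination of probability measures, and $g\le(1-q)/2$ by \eqref{eq:accept}. Therefore
\begin{align*}
\|t_h^n(x,\cdot)-\mu\|_{TV}&\le q^n+C(1-q)\sum_{j=0}^{n-1}q^j(1-g)^{n-1-j}\\
&\le\Big(1+C\frac{1-q}{1-q-g}\Big)(1-g)^n\le(1+2C)e^{-ng},
\end{align*}
which proves Theorem \ref{th:TV}.\qed

\end{document}
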